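# A short proof of the uniform mixing time bound for lamplighter walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komjáthy, Miller and Peres proved that the lamplighter walk over an $n$-vertex transitive graph has uniform mixing time of order $n(t_{\rm rel}+\log n)$, assuming that hitting times are $O(n)$ and that the Green function satisfies two further conditions. We give an elementary proof with explicit constants that needs neither transitivity nor the Green function conditions. The upper bound consists of one lemma and a union bound. The lemma says that every set contains a small subset which is hard for the walk to avoid, and it is proved by choosing the subset at random.

## 1. Introduction

Let $G$ be a connected regular graph on a vertex set $V$ of size $n\ge2$. Let $(X_t)$ be lazy simple random walk on $G$. Its transition matrix $P$ is symmetric, with eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n\ge0$. With $\tau_y$ the hitting time of $y$, put
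$$
R=t_{\rm rel}=\frac1{1-\lambda_2},\qquad
h=\max_y\frac1n\sum_x\mathbb E_x\tau_y\ \le\ t_{\rm hit}=\max_{x,y}\mathbb E_x\tau_y .
$$

The *lamplighter walk* has states $(\eta,x)\in\{0,1\}^V\times V$. In one step it moves from $x$ to $y$ according to $P$ and resamples the lamps $\eta(x)$ and $\eta(y)$ uniformly. Its stationary law is uniform. If $Q$ is its transition matrix, its uniform mixing time is
$$
t_u(\varepsilon)=\min\Big\{t\ge0:\ \max_{a,b}\big|n2^nQ^t(a,b)-1\big|\le\varepsilon\Big\},
\qquad t_u=t_u\big(\tfrac1{2e}\big).
$$

**Theorem 1.** *For every connected regular graph on $n\ge2$ vertices and every $0<\varepsilon\le\frac12$,*
$$
\tfrac18\,n(R+\log n)\ \le\ t_u(\varepsilon)\ \le\ \big\lceil 3nR+4h\log(n^3/\varepsilon)\big\rceil .
$$
*In particular $t_u\le 4nR+22h\log n$, so if $t_{\rm hit}\le K_1n$ then*
$$
\frac18\ \le\ \frac{t_u}{n(t_{\rm rel}+\log n)}\ \le\ 4+22K_1. \tag{1}
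$$

### Previous results

Peres and Revelle [8] showed that for regular graphs with $t_{\rm hit}\le K_1n$,
$$
c\,n(t_{\rm rel}+\log n)\le t_u\le C\,n(t_{\rm mix}+\log n).
$$
Here $t_{\rm mix}$ is the total variation mixing time of $P$, and $c,C$ depend on $K_1$.

The main theorem of Komjáthy, Miller and Peres [6, Theorem 1.3] is that $t_u\asymp n(t_{\rm rel}+\log n)$. They assume vertex transitivity, the bound $t_{\rm hit}\le K_1n$, and two conditions on a truncated Green function. Their proof follows the covering of $G$ in stages, treating large and small unvisited sets separately. It uses the León–Perron large deviation inequality [7], Green function estimates, and domination by sums of geometric variables. The lower bound is quoted from [8].

An earlier preprint of Ganapathy and Tetali [5] states the sharp upper bound, for the equivalent $L^2$ mixing time, on all regular graphs with $t_{\rm hit}\le K_1n$. The statement in that generality is therefore theirs, and their argument is the shortest earlier one I know. It also uses stages, two size regimes and geometric domination, together with a second moment estimate. That estimate, their Lemma 6, assumes an initial law at least half the stationary one. It is applied at successive stopping times, where this hypothesis is not verified.

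### What is new

The main contribution is the proof. Inequality (1) contains [6, Theorem 1.3] at full strength, and Sections 2–4 prove both of its sides from first principles. The upper bound looks at the unvisited set at one deterministic time and treats all its possible sizes in the same way. It has no stages, stochastic domination or concentration inequality, and it makes no assumption on hitting times.

Section 5 recovers the result of [6] for hypercubes and tori, again without outside input. Section 6 is a separate complement. It combines Theorem 1 with a theorem of Tessera and Tointon to show that, for transitive graphs, the hitting time assumption can also be dropped.

The sampling step is Maurey's empirical method [9]. Passing to a small subset of large capacity to make a union bound affordable is an idea used by Asselah and Schapira [4] for folding of walks in $\mathbb Z^d$. Inequality (5) below is in the spirit of the hitting time bounds of Aldous and Brown [1].

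## 2. Preliminaries

We use the standard inner product on $\mathbb R^V$, with basis vectors $e_x$. We write $\bar f$ for the average of $f$, and $\|\cdot\|$ for the Euclidean and operator norms.

**The unvisited set.** Let $U_t=V\setminus\{X_0,\dots,X_t\}$, where $t\ge1$. Given the path, the visited lamps are independent and uniform, and the others are unchanged. Hence, as in [8],
$$
n2^nQ^t\big((\eta,x),(\xi,y)\big)=n\,\mathbb E_x\big[2^{|U_t|};\ X_t=y,\ \eta=\xi\text{ on }U_t\big]. \tag{2}
$$

**Avoiding a set.** For $F\subseteq V$, let $P_F$ be $P$ with the rows and columns indexed by $F$ replaced by zeros. Summing over paths gives
$$
\mathbb P_x(F\subseteq U_t,\ X_t=y)=P_F^t(x,y)\le\|P_F\|^t. \tag{3}
$$
The matrix $P_F$ is positive semidefinite. So $\|P_F\|$ is the maximum of $\langle f,Pf\rangle$ over all $f$ that vanish on $F$ and have $\|f\|\le1$.

**The fundamental matrix.** Let $L=I-P$ and let $Z$ be its pseudoinverse, so that $Z\mathbf 1=0$ and $ZLf=f-\bar f$. Then $Z$ is positive semidefinite and $\|Z\|=R$. We need the standard bounds (see [2])
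$$
Z(y,y)\le h/n,\qquad R\le \operatorname{tr}Z\le h. \tag{4}
$$
To prove them, let $w(x)=\mathbb E_x\tau_y$. Then $Lw=1$ off $y$ and the entries of $Lw$ sum to zero, so $Lw=\mathbf 1-ne_y$. Applying $Z$ and evaluating at $y$ gives $nZ(y,y)=\bar w\le h$. Summing over $y$ bounds the trace.

## 3. The upper bound

Call a tuple $(z_1,\dots,z_k)\in V^k$ *good* if $F=\{z_1,\dots,z_k\}$ satisfies $\|P_F\|\le e^{-k/(4h)}$. Repeated entries are allowed.

**Lemma 2.** *Every set $S\subseteq V$ of size $m\ge1$ contains a good tuple of length $k=\lceil mh/(nR)\rceil$.*

*Proof.* Choose $z_1,\dots,z_k$ independently and uniformly from $S$, and let $\nu=\sum_i e_{z_i}$. For $i\ne j$,
$$
\mathbb E\,Z(z_i,z_j)=\langle\mathbf 1_S,Z\mathbf 1_S\rangle/m^2\le R/m.
$$
By (4) and $k-1\le mh/(nR)$, it follows that
$$
\mathbb E\langle\nu,Z\nu\rangle\le\frac{kh}n+\frac{k(k-1)R}m\le\frac{2kh}n .
$$
Fix an outcome with $\langle\nu,Z\nu\rangle\le2kh/n$, and let $f$ vanish at $z_1,\dots,z_k$. By Cauchy–Schwarz,
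$$
k^2\bar f^{\,2}=\langle\nu,f-\bar f\rangle^2=\langle Z^{1/2}\nu,L^{1/2}f\rangle^2\le\frac{2kh}n\langle f,Lf\rangle .
$$
Also $\|f-\bar f\|^2\le R\langle f,Lf\rangle$ by the definition of $R$, and $kR\le h+R\le2h$. Therefore
$$
\|f\|^2=\|f-\bar f\|^2+n\bar f^{\,2}\le\Big(R+\frac{2h}k\Big)\langle f,Lf\rangle\le\frac{4h}k\langle f,Lf\rangle. \tag{5}
$$
Thus $\langle f,Pf\rangle\le\big(1-\frac k{4h}\big)\|f\|^2$, and the tuple is good. ∎

*Proof of the upper bound in Theorem 1.* Let $t\ge3nR+4h\log(n^3/\varepsilon)$. Fix $1\le m\le n-1$ and let $k$ be as in Lemma 2, so that $k\ge1$ and $m\le knR/h$.

If $|U_t|=m$, then $U_t$ contains a good $k$-tuple, and there are at most $n^k$ of these. By (3) and a union bound,
$$
2^m\,\mathbb P_x(|U_t|=m,\ X_t=y)\le\Big(2^{nR/h}\,n\,e^{-t/(4h)}\Big)^k\le\frac\varepsilon{n^2},
$$
where the last step uses $\log2\le\frac34$.

Paths with $U_t=\emptyset$ contribute equally to (2) and to $nP^t(x,y)$. So these two quantities differ by at most
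$$
n\sum_{m=1}^{n-1}2^m\,\mathbb P_x(|U_t|=m,\ X_t=y)\le\Big(1-\frac1n\Big)\varepsilon .
$$
Finally, $R\le h$ gives $|nP^t(x,y)-1|\le n\lambda_2^t\le ne^{-t/h}\le\varepsilon/n$. Hence (2) is within $\varepsilon$ of $1$. ∎

## 4. The lower bound

The order of this bound is due to Peres and Revelle [8]. We include a short proof.

Let $t=t_u(\varepsilon)$, which is at least $1$. Take $(\xi,y)=(\eta,x)$ in (2) and average over $x$. Since $2^{|U_t|}$ counts the subsets of $U_t$, (3) gives
$$
1+\varepsilon\ \ge\ \sum_x\mathbb E_x\big[2^{|U_t|};X_t=x\big]=\sum_{F\subseteq V}\operatorname{tr}P_F^t\ \ge\ 1+\sum_{F\ne\emptyset}\|P_F\|^t .
$$
So the last sum is at most $\frac12$. We apply this to two families of sets.

*Singletons.* The test function $\mathbf 1-e_y$ shows that
$$
\|P_{\{y\}}\|\ge1-\frac1{2(n-1)}\ge1-\frac1n\ge e^{-2/n}.
$$
Thus $ne^{-2t/n}\le1$. This gives $n\log n\le2t$, and hence also $n\le3t$.

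*Subsets of a large set.* Let $\varphi$ be an eigenvector for $\lambda_2$, with its sign chosen so that $S=\{\varphi\le0\}$ has at least $n/2$ elements. The positive part $\varphi_+$ vanishes on $S$, and it is nonzero because $\bar\varphi=0$. Since $P\varphi_+\ge P\varphi=\lambda_2\varphi$ pointwise,
$$
\langle\varphi_+,P\varphi_+\rangle\ge\lambda_2\|\varphi_+\|^2.
$$
So $\|P_F\|\ge\lambda_2$ for every $F\subseteq S$. At least $\frac12 2^{n/2}$ such sets are nonempty, so $\lambda_2^t\le2^{-n/2}$. If $R>1$, then $1/\lambda_2=1+\frac1{R-1}\le e^{1/(R-1)}$, and we obtain $n(R-1)\le 2t/\log2\le3t$. This also holds when $R=1$.

Adding the three estimates,
$$
n(R+\log n)=n(R-1)+n+n\log n\le8t .
$$
This completes the proof of Theorem 1. ∎

## 5. Hypercubes and tori

**Corollary 3** ([6, Theorem 1.1]). *For $G=\mathbb Z_\ell^d$ we have $t_u\asymp d\,\ell^{d+2}$, uniformly in $\ell\ge2$ and $d\ge3$. For $G=\mathbb Z_2^d$ we have $t_u\asymp d\,2^d$ for all $d\ge1$.*

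*Proof.* The two hypercubes with $d\le2$ only affect the constants, so let $d\ge3$. The eigenvalues of $L$ are
$$
\mu_j=\frac1d\sum_{i=1}^d\sin^2\frac{\pi j_i}\ell\ \ge\ \frac{4\|j\|^2}{d\ell^2},\qquad j\in\mathbb Z^d\cap(-\ell/2,\ell/2]^d .
$$
Thus $R=d/\sin^2(\pi/\ell)\asymp d\ell^2$, while $\log n=d\log\ell\le d\ell^2$. By Theorem 1 it suffices to show $h=O(n)$. By symmetry and the proof of (4), $h=\operatorname{tr}Z=\sum_{j\ne0}1/\mu_j$.

Let $N(u)$ be the proportion of indices $j$ with $0<\mu_j\le u$. Each such index satisfies $1\le\exp\big(d/4-\|j\|^2/(u\ell^2)\big)$. Since $\sum_{a\in\mathbb Z}e^{-a^2/(u\ell^2)}\le1+\ell\sqrt{\pi u}$, we get
$$
N(u)\le b^d,\qquad\text{where } b=e^{1/4}\big(\ell^{-1}+\sqrt{\pi u}\big).
$$
Let $u\le\frac1{100}$, so that $b\le0.9$. If $N(u)>0$, then $\ell^{-1}\le\frac12\sqrt{du}$, so also $b\le2\sqrt{du}$. Hence
$$
N(u)\le0.9^{\,d-3}\big(2\sqrt{du}\big)^3\le Cu^{3/2}
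$$
for an absolute constant $C$. Using $N\le1$ for larger $u$,
$$
\frac hn=\int_0^\infty\frac{N(u)}{u^2}\,du\le\frac C5+100. \qquad∎
$$

## 6. Complement: all vertex-transitive graphs

Nothing above depends on this section. Here we use three known results. Let $G$ be a connected simple vertex-transitive graph with degree $D$, diameter $\Delta$, and maximal effective resistance $\rho$ between two vertices.

* Tessera and Tointon [10, Theorem 2.3] proved that $\rho\le C\big(1/D+\Delta^2\log(n/D)/n\big)$ for an absolute constant $C$.
* The commute time identity [2] gives $t_{\rm hit}\le2nD\rho$ for the lazy walk.
* Alon and Milman [3] proved that $\Delta\le2\lceil\sqrt{2D/\mu}\,\log_2n\rceil$, where $\mu$ is the smallest positive eigenvalue of the graph Laplacian. In our notation $\mu=2D/R$.

**Corollary 4.** *For every connected simple vertex-transitive graph on $n\ge2$ vertices, $t_u\asymp n(t_{\rm rel}+\log n)$ with absolute constants.*

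*Proof.* By Theorem 1 it suffices to show that $h=O(n+nR/\log n)$.

Suppose $D\ge\log n$. Since $\sum_i(2\lambda_i-1)^2=\operatorname{tr}(2P-I)^2=n/D$, at most $4n/D$ of the $\lambda_i$ exceed $\frac34$. Hence
$$
h=\operatorname{tr}Z=\sum_{i\ge2}\frac1{1-\lambda_i}\le4n+\frac{4nR}{\log n}.
$$

Suppose $D<\log n$. The three results above give
$$
h=O(n+D\Delta^2\log n)=O(n+R\log^4n),
$$
and $\log^4n=O(n/\log n)$. ∎

## References

1. D. Aldous and M. Brown, Inequalities for rare events in time-reversible Markov chains I, in *Stochastic Inequalities*, IMS Lecture Notes Monogr. Ser. 22 (1992), 1–16.
2. D. Aldous and J. Fill, *Reversible Markov Chains and Random Walks on Graphs*, unfinished monograph, 2002, Chapters 2 and 3.
3. N. Alon and V. D. Milman, $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators, *J. Combin. Theory Ser. B* 38 (1985), 73–88.
4. A. Asselah and B. Schapira, Extracting subsets maximizing capacity and folding of random walks, arXiv:2003.03073.
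5. M. K. Ganapathy and P. Tetali, A tight bound for the lamplighter problem, arXiv:math/0610345.
6. J. Komjáthy, J. Miller and Y. Peres, Uniform mixing time for random walk on lamplighter graphs, *Ann. Inst. H. Poincaré Probab. Statist.* 50 (2014), 1140–1160. Theorem numbers refer to arXiv:1109.4281.
7. C. A. León and F. Perron, Optimal Hoeffding bounds for discrete reversible Markov chains, *Ann. Appl. Probab.* 14 (2004), 958–970.
8. Y. Peres and D. Revelle, Mixing times for random walks on finite lamplighter groups, *Electron. J. Probab.* 9 (2004), 825–845.
9. G. Pisier, Remarques sur un résultat non publié de B. Maurey, *Séminaire d'Analyse Fonctionnelle* 1980–1981, École Polytechnique, Exposé V.
10. R. Tessera and M. Tointon, Sharp relations between volume growth, isoperimetry and escape probability in vertex-transitive graphs, arXiv:2001.01467.
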